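# Compact breathers without fine-tuning in nonlinear networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact breathers of Kerr lattices are usually obtained by tuning the lattice to the breather. We show that this tuning can be avoided, and we determine exactly when. A finite set of sites carries a compact breather for an open set of hoppings and onsite energies if and only if any $k\ge1$ of its empty neighbors touch at least $2k+1$ of its connected components. This rule leads to a generator that works in any dimension and under disorder. A single chain with $\nu=3$ sites per cell and no flatband carries continuous families of heterogeneous compact breathers of every size $U\ge3$. They exist, and are spectrally stable, above frequency thresholds that do not depend on $U$. Existence at every nonlinearity strength does require a flatband. For that case we give explicit heterogeneous families of every size $U\ge5$ on one ladder with $\nu=2$. Both values of $\nu$ are the smallest possible.

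## I. Introduction

Discrete breathers are time-periodic localized solutions of nonlinear lattices. They come in families, survive changes of the lattice parameters, and typically have exponential tails [1,2]. Nonlinear dispersion or nonlinear coupling can remove the tails altogether [3].

If the hopping is linear and the nonlinearity local, the tails can only be removed by destructive interference. In linear lattices this produces flatbands and their compact localized states (CLS). Flatband lattices form fine-tuned families, which can be generated systematically [4] and are reviewed in Ref. [5].

A CLS whose nonzero amplitudes have equal moduli remains a solution at any Kerr nonlinearity [6,7]. Such homogeneous breathers have recently received a stability theory [8] and have been studied in three dimensions [9]. Heterogeneous breathers are typically compact only at isolated nonlinearity strengths [10]. Danieli and Andreanov [11] introduced a generator that reconstructs the hopping matrices from a prescribed breather, and worked it out for sizes of $U=1$ and $U=2$ cells. By further tuning they obtained heterogeneous *parametric* breathers, which stay compact as the nonlinearity varies, with an explicit example for $U=1$ and $\nu=4$ sites per cell. All these families rely on exact relations among the lattice parameters.

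Work on waveguides with Kerr defects suggests another route. There the intensity of a defect mode can adjust itself to the condition for a bound state in the continuum [12]. Closest to our mechanism is a scattering state found by Bulgakov, Pichugin and Sadreev [13], in which two identical side-coupled defects take a nontrivial relative phase and the transmission vanishes.

In this work we let the phases of a breather enforce the interference conditions, so that both the lattice and the frequency remain free. We obtain a necessary and sufficient counting rule for this to work on an arbitrary network (Theorem 1). We turn the rule into a generator of stable families of arbitrary size and shape (Theorem 2). Finally, we extend the parametric heterogeneous breathers of Ref. [11] to every $U\ge5$, with the minimal number $\nu=2$ of sites per cell (Theorem 3). The proofs are in the appendices.

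## II. Set-up and basic notions

Consider an infinite connected network of bounded degree, with equations of motion

$$
i\dot\psi_x=-(H\psi)_x+\gamma|\psi_x|^2\psi_x,\qquad (H\psi)_x=\epsilon_x\psi_x+\sum_y h_{xy}\psi_y. \tag{1}
$$

The energies $\epsilon_x$ are real, and $h_{xy}=\overline{h_{yx}}$ vanishes unless $x$ and $y$ are joined by a bond. We assume that

$$
K=\sup_x\Big(|\epsilon_x|+\sum_y|h_{xy}|\Big)
$$

is finite, so that $\|H\|\le K$. The one-dimensional lattices of Ref. [11] are the special case

$$
(H\Psi)_n=H_0\Psi_n+H_1\Psi_{n+1}+H_1^\dagger\Psi_{n-1},\qquad \Psi_n\in\mathbb C^\nu. \tag{2}
$$

A *compact breather* (CB) is a solution $\psi_x=\phi_xe^{-i\Omega t}$ whose support $S=\{x:\phi_x\ne0\}$ is finite and nonempty. Its *boundary* $B$ consists of the sites outside $S$ that have a neighbor in $S$. The profile satisfies

$$
(\gamma|\phi_x|^2-\Omega-\epsilon_x)\phi_x=\sum_{y\in S}h_{xy}\phi_y,\qquad x\in S, \tag{3}
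$$

$$
\sum_{y\in S}h_{zy}\phi_y=0,\qquad z\in B. \tag{4}
$$

Equation (4) is the destructive interference condition. By rescaling $\phi$, the nonlinearity matters only through $\gamma N$, where $N=\sum_x|\phi_x|^2$. In the lattices (2), the *size* $U$ counts the cells from the first occupied one to the last.

We use three notions, the first two following Ref. [11].

- **(i)** A CB is *heterogeneous* if some cell contains two nonzero amplitudes of different moduli.
- **(ii)** A continuous family of CBs of fixed size is *parametric* if, at $N=1$, it has a member for every real $\gamma$.
- **(iii)** Fix $S$, $\Omega$ and $\gamma\ne0$. Let $P$ be the finite-dimensional space of the energies and hoppings that enter Eqs. (3)–(4), all varied independently. Let $Z(S)\subset P$ be the set for which a CB with support $S$ exists. We call $S$ *robust* if $Z(S)$ has nonempty interior.

The frequency appears only in the combinations $\Omega+\epsilon_x$. A network in the interior of $Z(S)$ therefore carries CBs over a whole interval of frequencies.

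Our main example is a chain of sites $c_n$, each with two side sites $a_n,b_n$. For $\Psi_n=(a_n,b_n,c_n)$,

$$
H_0=\begin{pmatrix}\epsilon_a&0&t_a\\0&\epsilon_b&t_b\\t_a&t_b&\epsilon_c\end{pmatrix},\qquad
H_1=\begin{pmatrix}0&0&0\\0&0&0\\0&0&J\end{pmatrix},\qquad t_a,t_b,J>0. \tag{5}
$$

Its Bloch eigenvalues $\lambda$ solve

$$
(\lambda-\epsilon_c-2J\cos k)(\lambda-\epsilon_a)(\lambda-\epsilon_b)=t_a^2(\lambda-\epsilon_b)+t_b^2(\lambda-\epsilon_a). \tag{6}
$$

A root independent of $k$ must equal $\epsilon_a$ or $\epsilon_b$, and then Eq. (6) forces $\epsilon_a=\epsilon_b$. For $\epsilon_a\neq\epsilon_b$ the chain has no flatband.

## III. Generating compact breathers

Call the connected components of $S$ *clusters*. Equation (3) does not couple different clusters, so each cluster has a free overall phase. Equation (4) imposes two real conditions per boundary site. We use the phases to satisfy these conditions. A common rotation has no effect, so $k$ boundary sites should need $2k+1$ clusters. This count turns out to be exact.

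### A. The counting rule

For $T\subset B$, let $\mathcal N(T)$ be the set of clusters adjacent to at least one site of $T$.

**Theorem 1.** *Let the hoppings range either over the real numbers or over the complex numbers. The set $S$ is robust if and only if*

$$
|\mathcal N(T)|\ge2|T|+1\qquad\text{for every nonempty }T\subset B. \tag{7}
$$

*If Eq. (7) fails, then $Z(S)$ has Lebesgue measure zero. Connected lattices of the form (2) with $\nu\le2$ have no robust set.*

The proof is in Appendix A. Condition (7) involves only the graph. The theorem also applies to random networks in which every finite set of parameters has a joint density. By Fubini's theorem, almost surely no support violating Eq. (7) carries CBs over an interval of frequencies.

The hypercubic lattice has no robust set. Indeed, the site beyond a rightmost site of $S$ touches only one cluster.

The three-dimensional Lieb graph does have one. Take a $4\times4\times4$ box of its vertex sites as $B$, and the $144$ bond-center sites between them as $S$. Each site of $S$ is a cluster. Any $j\le4$ vertices on one line of the box span at most $3j/4$ bonds. Hence

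$$
|\mathcal N(T)|\ge144-\tfrac94(64-|T|)=\tfrac94|T|>2|T|,
$$

which is Eq. (7).

### B. Class $U\ge3$ robust breathers

The simplest way to satisfy Eq. (7) is to give every boundary site two clusters of its own. Take any *host* network and attach at least two *side sites* to each host site. A side site has no other neighbor. Let all hoppings be positive and let $\gamma>0$. The generator has four steps.

1. Choose a frequency $\Omega$ and a finite nonempty set $D$ of host sites. Let $B$ be the set of host sites outside $D$ that are adjacent to $D$.
2. For each $z\in B$ choose two of its side sites $z',z''$, with hoppings $t_z',t_z''$. Let $S$ consist of these sites, of $D$, and of all side sites of $D$.
3. Take the positive solution $r$ of Eq. (3) on $S$. It is obtained by minimizing a strictly convex function (Appendix B).
4. For each $z\in B$, rotate the amplitudes at $z'$ and $z''$ until the three fields acting on $z$ form a closed triangle.

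Explicitly, put

$$
w=\sum_{x\in D}h_{zx}r_x,\qquad A'=t_z'r_{z'},\qquad A''=t_z''r_{z''}.
$$

Step 4 sets $\phi_{z'}=r_{z'}e^{i\theta'}$ and $\phi_{z''}=r_{z''}e^{-i\theta''}$, where $\theta',\theta''\in(0,\pi)$ are given by

$$
\cos\theta'=\frac{A''^2-A'^2-w^2}{2A'w},\qquad
\cos\theta''=\frac{A'^2-A''^2-w^2}{2A''w}. \tag{8}
$$

On the rest of $S$ we set $\phi=r$. None of these steps changes the network.

**Theorem 2.** *Let $J_z=\sum_{x\in D}h_{zx}$. Suppose that, for some $\eta>0$,*

$$
|t_z'-t_z''|+\eta\le J_z\le t_z'+t_z''-\eta\qquad\text{for all }z\in B. \tag{9}
$$

*(a) For every $\Omega>K^2/\eta$ the generator gives a CB with support $S$. The profile is real analytic in $\Omega$, and $N$ increases strictly to infinity with $\Omega$.*

*(b) If in addition $\Omega\ge100K$, this CB is spectrally stable on the infinite network.*

The hypotheses are inequalities only. The onsite energies are arbitrary and no periodicity is needed. The thresholds do not depend on the size of $D$, and we have not optimized their constants. At fixed norm, the family exists for all $\gamma$ above a threshold. On a bipartite host, staggering the signs of $\phi$ reverses $(\gamma,\Omega,\epsilon_x)$ and gives the same result for $\gamma<0$.

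For the chain (5), take $D$ to be $U-2$ consecutive sites $c_n$. Whenever

$$
|t_a-t_b|<J<t_a+t_b,\qquad \epsilon_a\neq\epsilon_b, \tag{10}
$$

one and the same lattice carries families of CBs of every size $U\ge3$, although it has no flatband. They are heterogeneous and change shape with frequency, because in the two end cells

$$
\frac{|a_n|^2}{|b_n|^2}=\frac{\Omega+\epsilon_a}{\Omega+\epsilon_b}.
$$

By Theorem 1, no lattice (2) with fewer sites per cell has robust CBs. Appendix B 3 gives an example whose families pass through an entire dispersive band.

Disorder need not be weak. Take the host $\mathbb Z^d$ with arbitrary host hoppings in $[1,2]$, side hoppings in $[2d+1,\,2d+\tfrac32]$, and bounded onsite energies. Then $1\le J_z\le4d$, so Eq. (9) holds with $\eta=1/2$ for every finite shape $D$.

### C. Class $U\ge5$ parametric breathers

A threshold in $\gamma$ cannot be avoided in the lattices (10), for the following reason.

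**Proposition.** *If a lattice (2) has CBs of bounded size with $N=1$ for a sequence $\gamma_j\to0$, then it has a flatband.*

*Proof.* The frequencies satisfy $|\Omega_j|\le K+|\gamma_j|$. After translation, the profiles lie on the unit sphere of a fixed finite-dimensional space. A subsequence converges to a finitely supported eigenvector of $H$. Its Fourier transform is a nonzero trigonometric polynomial, so its eigenvalue is a Bloch eigenvalue for every $k$. ∎

For parametric breathers we therefore turn to a flatband lattice. Consider the ladder of Creutz type

$$
H_0=\begin{pmatrix}2&-\sqrt3\\-\sqrt3&2\end{pmatrix},\qquad
H_1=\begin{pmatrix}e^{5\pi i/6}&1\\1&e^{-5\pi i/6}\end{pmatrix}. \tag{11}
$$

Its bands are $0$ and $4-2\sqrt3\cos k$.

**Theorem 3.** *For every $U\ge5$, the ladder (11) carries a real analytic parametric family of heterogeneous CBs of size $U$. Their cell amplitudes $\Phi_1,\dots,\Phi_U$ satisfy $H_1\Phi_{n+1}\neq0$ and $H_1^\dagger\Phi_n\ne0$ for $1\le n<U$.*

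The last property means that no cut between two cells splits the breather into smaller CBs. A chain with $\nu=1$ and nonzero hopping has no CB, by Eq. (4). Thus $\nu=2$ is optimal.

The solutions are explicit. Put $\zeta=e^{5\pi i/12}$ and $s=\zeta+\bar\zeta=(\sqrt6-\sqrt2)/2$. For $\tau\in(0,1)$ let

$$
p=\frac{-\tau+\sqrt{4-3\tau^2}}2,\qquad q=\frac{-\tau-\sqrt{4-3\tau^2}}2, \tag{12}
$$

and let $a$ be the largest root of $a^3-a=s(\tau^3-\tau)$. The profile is assembled from the three-cell block

$$
X=\begin{pmatrix}\zeta p\\ \bar\zeta q\end{pmatrix},\qquad
Y=\begin{pmatrix}a\\a\end{pmatrix},\qquad
\bar X=\begin{pmatrix}\bar\zeta p\\ \zeta q\end{pmatrix}, \tag{13}
$$

together with two end caps and optional one-cell spacers (Appendix C). The frequency is

$$
\Omega=\frac{\tau-sa}{\tau(1-\tau^2)}. \tag{14}
$$

As $\tau$ runs from $0$ to $1$, the ratio $|p/q|$ goes from $1$ to $0$ and $\Omega$ takes every real value. The field that the block exerts on the neighboring cells nevertheless keeps a constant modulus, because $p^2+pq+q^2=1$.

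## IV. Discussion and perspectives

Continuous families of compact breathers need neither a flatband nor exact relations among the hoppings. What they need is a support with enough independent phases, and Eq. (7) states how many. The generator of Ref. [11] builds one lattice for each breather. Here a single lattice, taken from an open set, carries stable families of arbitrarily large size. A flatband is still necessary to reach vanishing nonlinearity, and in that case two sites per cell suffice for heterogeneous families.

Several questions remain open. Theorem 1 allows every parameter to vary independently, and perturbations restricted to be periodic may preserve further families. Theorem 2 establishes spectral stability at large frequency, but not nonlinear stability. We have not addressed the stability of the families in Theorem 3, nor whether $\nu=2$ admits parametric heterogeneous breathers with $U\le4$.

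## Appendix A: The counting rule

Let $n=|S|$, let $m$ be the number of clusters, and write $\phi_x=r_xe^{i\theta_x}$ with $r_x>0$ on $S$.

### 1. Necessity

Suppose that $|\mathcal N(T)|\le2|T|$ for some nonempty $T\subset B$. We cover $Z(S)$ by the projections of finitely many manifolds of pairs $(\phi,H)$, each of dimension less than $\dim P$. Such projections have measure zero.

Multiply Eq. (3) by $\bar\phi_x$. The real parts determine the $n$ energies $\epsilon_x$ as smooth functions of $\phi$ and the hoppings. The imaginary parts are the current conservation laws

$$
\sum_{y\in S}\operatorname{Im}(h_{xy}\bar\phi_x\phi_y)=0,\qquad x\in S. \tag{A1}
$$

Keep Eq. (4) only for $z\in T$. At fixed $\phi$, Eq. (A1) and each of these boundary equations are real linear conditions on mutually disjoint sets of hoppings.

The retained system is invariant under a common rotation of the clusters in $\mathcal N(T)$, and under separate rotations of the other clusters. We may therefore set to zero the phases of

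$$
g=m-|\mathcal N(T)|+1
$$

sites lying in different clusters.

*Complex hoppings.* The bond currents $\operatorname{Im}(h_{xy}\bar\phi_x\phi_y)$ are independent linear forms in the hoppings. Hence Eq. (A1) has the rank of the oriented incidence matrix of $S$, which is $n-m$. Each boundary equation has rank 2. The ranks are constant, so the solutions form a manifold of dimension

$$
\dim P+(2n-g)-n-(n-m)-2|T|=\dim P+|\mathcal N(T)|-1-2|T|<\dim P. \tag{A2}
$$

*Real hoppings.* Let $E_0$ be the set of bonds in $S$ with $\theta_x-\theta_y\in\pi\mathbb Z$, and let $E_1$ be the set of the other bonds in $S$. There are finitely many such splittings, and we fix one. Let $k_i$ be the number of connected components of the graph $(S,E_i)$. A spanning forest of $S$ has $n-m$ bonds, of which at most $n-k_i$ belong to $E_i$. Therefore

$$
k_0+k_1\le n+m. \tag{A3}
$$

The profiles with this splitting, if there are any, form a manifold of dimension $n+k_0$. On it Eq. (A1) has rank $n-k_1$. There are two cases.

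First consider the profiles for which no $z\in T$ has all its neighbors in $S$ in phase modulo $\pi$. This is an open condition, and under it every boundary equation has rank 2. The dimension is

$$
\dim P+(n+k_0-g)-n-(n-k_1)-2|T|.
$$

By Eq. (A3), this does not exceed the value in Eq. (A2).

Otherwise, some $z\in T$ satisfies $\sum_y\sigma_yh_{zy}r_y=0$ with signs $\sigma_y=\pm1$. Fix $z$ and the signs, and retain only this equation and Eq. (3). The new equation has rank 1, and the system is invariant under separate rotations of all $m$ clusters. The dimension is

$$
\dim P+(n+k_0-m)-n-(n-k_1)-1\le\dim P-1.
$$

Thus $Z(S)$ has measure zero.

### 2. Sufficiency

Assume Eq. (7). The substitution $(H,\Omega,\gamma)\to(-H,-\Omega,-\gamma)$ preserves Eqs. (3)–(4), so we may take $\gamma>0$.

*Reduction to triangles.* We first shrink every set $\mathcal N(z)$ to three clusters while preserving Eq. (7). The argument adapts the standard one for bipartite graphs with surplus [14].

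Call a nonempty $T$ *tight* if equality holds in Eq. (7). We have

$$
|\mathcal N(T\cap T')|+|\mathcal N(T\cup T')|\le|\mathcal N(T)|+|\mathcal N(T')|,
$$

so a nonempty intersection of tight sets is tight.

Suppose that $|\mathcal N(z)|\ge4$ and that no cluster can be deleted from $\mathcal N(z)$. Then for each $C\in\mathcal N(z)$ there is a tight set $T_C\ni z$ with $C\notin\mathcal N(T_C\setminus\{z\})$. The set $T=\bigcap_CT_C$ is tight, and $\mathcal N(T\setminus\{z\})$ is disjoint from $\mathcal N(z)$. Hence

$$
2|T|+1=|\mathcal N(z)|+|\mathcal N(T\setminus\{z\})|\ge4+2(|T|-1),
$$

which is false. We can therefore delete clusters until each $z$ keeps exactly three.

Join each $z$ to its three clusters. A connected piece of this bipartite graph containing $k\ge1$ boundary sites has $3k$ edges and at least $3k+1$ vertices. It is therefore a tree. Root each tree at a cluster. Each $z$ then has one parent cluster and two child clusters, and no cluster is a child twice.

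*A reference solution.* Give phase $0$ to the roots and to the clusters that lie in no tree. Give the children of $z$ the phases $\theta\pm2\pi/3$, where $\theta$ is the phase of its parent. Choose the parameters as follows:

- every bond inside $S$ has hopping 1;
- $\epsilon_x=\gamma-\Omega-\deg_Sx$, where $\deg_Sx$ counts the neighbors of $x$ in $S$;
- each $z$ has hopping 1 on one bond to each of its three clusters, and hopping 0 on its other bonds to $S$.

The profile with $r_x=1$ and these cluster phases solves Eqs. (3)–(4).

*Persistence.* On a cluster $C$, Eq. (3) is the critical point equation of

$$
-\langle\phi,(H+\Omega)\phi\rangle+\frac\gamma2\sum_{x\in C}|\phi_x|^4,\qquad \phi\in\mathbb C^C.
$$

At the reference parameters, with $\phi=1+\xi$, the quadratic part of this function is

$$
\sum_{\text{bonds}}|\xi_x-\xi_y|^2+2\gamma\sum_x(\operatorname{Re}\xi_x)^2.
$$

It is positive definite on the slice where one chosen amplitude is real. For all nearby parameters, real or complex, the implicit function theorem gives a nowhere vanishing critical point $\phi^C$ on this slice, depending smoothly on the parameters. By rotation invariance, $\phi^C$ is also a critical point without the restriction.

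It remains to solve

$$
\sum_Ce^{i\theta_C}\sum_{y\in C}h_{zy}\phi_y^C=0,\qquad z\in B,
$$

for the $2|B|$ phases of the child clusters. Order $B$ by distance from the roots. At the reference point the Jacobian is block triangular. Its $2\times2$ diagonal blocks have columns $ie^{i(\theta\pm2\pi/3)}$, which are independent over $\mathbb R$. The implicit function theorem gives a CB for all parameters in a neighborhood of the reference point. Hence $S$ is robust.

### 3. Lattices with $\nu\le2$

Suppose that $S$ satisfies Eq. (7), and let its first occupied cell be cell 1. Every boundary site has at least three neighbors in $S$. A site of cell 0 has at most $\nu\le2$ such neighbors, so no occupied site of cell 1 has a bond to the left. For $\nu=1$ this contradicts connectedness.

For $\nu=2$, call an occupied site of cell 1 $a_1$ and the other site $c_1$. Sites of type $a$ have no bonds to the left. By connectedness those of type $c$ do, so $c_1\notin S$. The only possible neighbors of $c_1$ in $S$ are $a_1$ and $c_2$, so $c_1\notin B$. In particular, $a_n$ and $c_n$ are not joined.

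It follows that $a_n$ is joined only to $c_{n+1}$, and connectedness forces the bonds $c_nc_{n+1}$. Since $c_1\notin B$, we have $c_2\notin S$. Then $c_2$ is a boundary site whose only possible neighbors in $S$ are $a_1$ and $c_3$. This contradiction completes the proof of Theorem 1. ∎

## Appendix B: Class $U\ge3$ robust breathers

### 1. Existence

We use the familiar convexity of the energy as a function of the density [15].

**Lemma.** *Let $\gamma>0$, let the hoppings in $S$ be nonnegative, and let $\Omega+\epsilon_x>0$ on $S$. Then Eq. (3) has a unique positive solution $r$. It is analytic in $\Omega$, and $dN/d\Omega>0$. With $\mu_x=\epsilon_x+\sum_{y\in S}h_{xy}$, on each cluster $C$ we have*

$$
\min_C\mu\le\gamma r_x^2-\Omega\le\max_C\mu. \tag{B1}
$$

*Proof.* For $\rho_x\ge0$ define

$$
F(\rho)=\sum_{x\in S}\Big[\frac\gamma2\rho_x^2-(\Omega+\epsilon_x)\rho_x\Big]-2\sum_{\text{bonds in }S}h_{xy}\sqrt{\rho_x\rho_y}.
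$$

This function is coercive. It is strictly convex because the geometric mean is concave. Increasing any $\rho_x$ slightly from zero lowers $F$, so the minimizer is positive. With $\rho=r^2$, the equation $\nabla F=0$ is Eq. (3). This gives existence and uniqueness.

The Hessian satisfies $F''\ge\gamma$. Hence $r$ is analytic in $\Omega$, and $dN/d\Omega=\mathbf 1^T(F'')^{-1}\mathbf 1>0$.

Finally, $\gamma r_x^2-\Omega=\epsilon_x+\sum_yh_{xy}r_y/r_x$. Evaluating this at a maximum and at a minimum of $r$ on $C$ gives Eq. (B1). ∎

We now prove Theorem 2(a). Since $\eta\le J_z\le K$, the assumption $\Omega>K^2/\eta$ gives $\Omega>K$, and the lemma applies. Equation (B1) yields

$$
|\gamma r_x^2-\Omega|\le K,\qquad\text{and hence}\qquad \big|r_x\sqrt{\gamma/\Omega}-1\big|\le K/\Omega. \tag{B2}
$$

Multiply the three lengths $A',A'',w$ by $\sqrt{\gamma/\Omega}$. The sum of their absolute deviations from $t_z',t_z'',J_z$ is then at most

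$$
(t_z'+t_z''+J_z)\,K/\Omega\le K^2/\Omega<\eta.
$$

By Eq. (9), the three lengths satisfy the strict triangle inequalities. The angles (8) are therefore defined and analytic, and

$$
w+A'e^{i\theta'}+A''e^{-i\theta''}=0.
$$

This is Eq. (4). The sites $z'$ and $z''$ are one-site clusters, so rotating them preserves Eq. (3). By Eq. (B2), $N\to\infty$ as $\Omega\to\infty$. ∎

### 2. Stability

Linearizing Eq. (1) in the rotating frame gives $i\dot\xi=\sigma M\xi$ on $\ell^2\oplus\ell^2$, where

$$
M=\begin{pmatrix}L&\gamma\phi^2\\ \gamma\bar\phi^2&L\end{pmatrix},\qquad
L=-H-\Omega+2\gamma|\phi|^2,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

Spectral stability means that the spectrum of $\sigma M$ is real. We use a Krein signature argument, as is customary near the anticontinuum limit [16], with estimates that are uniform in $S$.

The operator $\sigma M$ is a finite-rank perturbation of the self-adjoint operator $-\sigma(H+\Omega)$. Any nonreal point $\omega$ of its spectrum is therefore an eigenvalue: $M\xi=\omega\sigma\xi$ with $\xi\ne0$. Both $\langle\xi,M\xi\rangle$ and $\langle\xi,\sigma\xi\rangle$ are real, so

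$$
\langle\xi,M\xi\rangle=0. \tag{B3}
$$

We show that this is impossible. Subscripts $S$ and $O$ denote restriction to the support and to its complement.

Off the support, $M_{OO}\le-(\Omega-K)$. On the support, write $\xi_S=(\phi f,\bar\phi g)$. The phase of $\phi$ is constant on each cluster, so Eq. (3) gives

$$
\langle\xi_S,M_{SS}\xi_S\rangle=\sum_{\text{bonds in }S}h_{xy}r_xr_y\big(|f_x-f_y|^2+|g_x-g_y|^2\big)+\gamma\sum_{x\in S}r_x^4|f_x+g_x|^2.
$$

Thus $M_{SS}\ge0$.

*Case $2|\omega|<\Omega-K$.* Using $M_{OS}\xi_S=\omega\sigma\xi_O-M_{OO}\xi_O$, we find

$$
\begin{aligned}
\langle\xi,M\xi\rangle&=\langle\xi_S,M_{SS}\xi_S\rangle-\langle\xi_O,M_{OO}\xi_O\rangle+2(\operatorname{Re}\omega)\langle\xi_O,\sigma\xi_O\rangle\\
&\ge\langle\xi_S,M_{SS}\xi_S\rangle+(\Omega-K-2|\omega|)\|\xi_O\|^2.
\end{aligned}
$$

Equation (B3) forces $\xi_O=0$ and $M_{SS}\xi_S=0$. The eigenvalue equation on $S$ then gives $\omega\sigma\xi_S=0$. Hence $\xi=0$, a contradiction.

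*Case $2|\omega|\ge\Omega-K$.* Write $M=M_0+V$, where $M_0=-\Omega$ off $S$ and

$$
M_0=\Omega\begin{pmatrix}1&e^{2i\theta_x}\\e^{-2i\theta_x}&1\end{pmatrix}\qquad\text{at }x\in S.
$$

The remainder $V$ is $-H$ plus, at each $x\in S$, the matrix

$$
(\gamma r_x^2-\Omega)\begin{pmatrix}2&e^{2i\theta_x}\\e^{-2i\theta_x}&2\end{pmatrix}.
$$

By Eq. (B2), $\|V\|\le4K$.

On $S$ we have $(\sigma M_0)^2=0$ and $\|M_0\|=2\Omega$. Since $\Omega\ge100K$, we also have $|\omega|\ge0.495\,\Omega$. Therefore, on $S$,

$$
\|(\omega-\sigma M_0)^{-1}\|\le\frac1{|\omega|}+\frac{2\Omega}{|\omega|^2}\le\frac{11}\Omega.
$$

The equation $(\omega-\sigma M_0)\xi_S=(\sigma V\xi)_S$ now gives $\|\xi_S\|\le(44K/\Omega)\|\xi\|\le\|\xi\|/2$. Consequently

$$
\langle\xi,M\xi\rangle\le2\Omega\|\xi_S\|^2-\Omega\|\xi_O\|^2+4K\|\xi\|^2\le\Big(4K-\frac\Omega4\Big)\|\xi\|^2<0.
$$

This contradicts Eq. (B3) and proves Theorem 2(b). ∎

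### 3. Example

In Eq. (5) take $t_a=t_b=2$, $J=1$ and $(\epsilon_a,\epsilon_b,\epsilon_c)=(1,-1,0)$, with $\gamma=1$. The lemma applies for $\Omega>1$. For every $U\ge3$ we have $1\le\mu_x\le6$ on the central cluster. Hence

$$
\sqrt{\Omega+1}\le w\le\sqrt{\Omega+6},\qquad A'=2\sqrt{\Omega+1},\qquad A''=2\sqrt{\Omega-1}.
$$

For $\Omega>5/3$ these bounds give $0<A'-A''<w<A'$. The CB therefore exists for all $\Omega>5/3$.

By Eq. (6), the linear frequencies $\omega=-\lambda$ solve

$$
\omega-\frac{8\omega}{\omega^2-1}=-2\cos k.
$$

The left side increases for $\omega>1$. It equals $-10/3$ at $\omega=2$ and $10/3$ at $\omega=5$, so the upper band lies inside $(2,5)$. Every one of these families crosses that whole band and remains compact.

## Appendix C: Class $U\ge5$ parametric breathers

Let $u=(\zeta,\bar\zeta)^T$ and $v=(\bar\zeta,\zeta)^T$. The matrices (11) are

$$
H_0=|u\rangle\langle u|+|v\rangle\langle v|,\qquad H_1=|u\rangle\langle v|.
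$$

For any sequence $W_n\in\mathbb C^2$ it follows that

$$
(HW)_n=u\,d_n+v\,d_{n-1},\qquad d_n=\langle u|W_n\rangle+\langle v|W_{n+1}\rangle.
$$

Let $G(w)=(|w|^2-1)w$ act on each component. The profile $\Phi=W/\|W\|$ is a CB with $N=1$ and $\gamma=\Omega\|W\|^2$ exactly when $W$ is nonzero, finitely supported, and satisfies $HW=\Omega\,G(W)$. It is enough to find numbers $\kappa_n$ such that

$$
G(W_n)=u\,\kappa_n+v\,\kappa_{n-1},\qquad d_n=\Omega\kappa_n\qquad\text{for all }n. \tag{C1}
$$

### 1. The block

Put $\kappa=\tau^3-\tau$, so that $-2/(3\sqrt3)\le\kappa<0$. The numbers $\tau,p,q$ are the three roots of $x^3-x=\kappa$. They satisfy

$$
p+q=-\tau,\qquad pq=\tau^2-1,\qquad p^2+pq+q^2=1. \tag{C2}
$$

Since $0<s<1$, the largest root $a$ of $a^3-a=s\kappa$ is simple and lies in $(1/\sqrt3,1)$. It is analytic in $\tau$ and tends to $1$ as $\tau\to0$ or $\tau\to1$.

Set $\kappa_n=\kappa$ on the two internal links of the block (13), and $\kappa_n=0$ on its two outer links. The first equation in (C1) holds because

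$$
G(X)=u\kappa,\qquad G(Y)=(u+v)\kappa,\qquad G(\bar X)=v\kappa.
$$

On both internal links $d_n=p+q+sa=sa-\tau$. By Eq. (14), this equals $\Omega\kappa$.

### 2. Assembly

Define the *input* of a string of cells as $\langle v|W_{\rm first}\rangle$, and its *output* as $\langle u|W_{\rm last}\rangle$. We use four pieces.

| Piece | Cells | Input | Output |
|---|---|---|---|
| left cap | $(\bar\zeta,-\zeta)^T$ | $0$ | $-i$ |
| block | $X,Y,\bar X$ | $\zeta^2p+\bar\zeta^2q$ | $\bar\zeta^2p+\zeta^2q$ |
| spacer | $(1,0)^T$ | $\zeta$ | $\bar\zeta$ |
| right cap | $(\zeta,-\bar\zeta)^T$ | $i$ | $0$ |

On the caps and the spacer, $G=0$. Since $\zeta^4+\bar\zeta^4=1$, Eq. (C2) gives

$$
|\zeta^2p+\bar\zeta^2q|^2=p^2+pq+q^2=1.
$$

Thus every nonzero input and output in the table has modulus one.

Between the two caps, place $j\ge1$ blocks and $l\ge0$ spacers in any order. Going from left to right, multiply each new piece by the phase factor that makes its input the negative of the preceding output. Multiply its internal $\kappa_n$ by the same factor. These factors are analytic in $\tau$ and preserve Eq. (C1) inside each piece.

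At every junction we now have $d_n=\kappa_n=0$. The same holds on all links outside the string, because the left cap has zero input and the right cap has zero output. Hence Eq. (C1) holds on the whole lattice. The size is $U=2+3j+l$, which takes every value $U\ge5$.

### 3. Properties of the family

The denominator in Eq. (14) is positive and vanishes at both ends of $(0,1)$. The numerator tends to $-s<0$ as $\tau\to0$, and to $1-s>0$ as $\tau\to1$. Hence $\Omega$ tends to $-\infty$ and $+\infty$ at the two ends. The caps alone give $\|W\|^2\ge4$. The continuous function $\gamma=\Omega\|W\|^2$ therefore takes every real value, and the family is parametric.

For all $\tau\in(0,1)$ we have $0<p<|q|$, so every member is heterogeneous.

Finally, $H_1W_{n+1}=u\langle v|W_{n+1}\rangle$ and $H_1^\dagger W_n=v\langle u|W_n\rangle$. For $1\le n<U$, each of these scalar products has modulus $1$, $\tau$ or $sa$, so none vanishes. This proves Theorem 3. ∎
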